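\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Pe}{\mathrm{P}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
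\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fusion at arbitrary parameters]{Fusion procedure at arbitrary parameters and a hook theorem for multisegments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the fusion function of the Yang--Baxter equation consecutively at an arbitrary sequence of parameters, keeping the leading coefficient at each step. For any regular solution, the image is an irreducible invariant subspace. For the solutions attached to $\gl_N$, $\gl_{N|M}$, $U_q(\gl_N)$ and $U_q(\gl_{N|M})$, an insertion algorithm gives the exact orders of the zeros and poles, the highest weight of the image, and the equivalence class of the fused solution. The classes are in bijection with the multisegments avoiding one explicit pattern, an affine version of the hook condition of Berele--Regev and Sergeev. We also find all the parameters for which the evaluation is non-invertible, and all those for which it gives a primitive idempotent of the Hecke algebra.
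\end{abstract}

\maketitle

\section{Introduction}

\para{1.} Let $R(u)$ be a solution of the Yang--Baxter equation on $V\otimes V$. The fusion procedure \cite{KRS} attaches to two sequences of parameters $\bc$ and $\bd$ a new solution $R_{\bc,\bd}(u)$. It preserves a subspace $W_\bc\otimes W_\bd$, where $W_\bc\subset V^{\otimes n}$ is the image of the value at $\bc=(c_1,\dots,c_n)$ of an ordered product $F$ of $R$-matrices, the fusion function.

Poulain d'Andecy \cite{PdA} studied these subspaces for the Yang solution, its deformation, and their analogues on $V=\C^{N|M}$. His main result \cite[Corollaries 5.6, 6.3 and 7.7]{PdA} concerns the case where $\bc$ is the sequence of contents of a standard Young tableau of $(N|M)$-hook shape. Then $W_\bc$ is an irreducible representation of $\gl_{N|M}$ or $U_q(\gl_{N|M})$, and the fused solution depends only on the shape. Three problems are left open in the introduction of \cite{PdA}: to find all $\bc$ for which $F(\bc)$ is non-invertible, to describe the resulting fused solutions, and to find all $\bc$ for which $F(\bc)$ is proportional to a projector.

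\para{2.} We remove the assumption on $\bc$ and solve the first two problems. As in \cite{PdA}, the variables are evaluated one after the other. When a zero or a pole is met, we keep the leading coefficient. We first show that $W_\bc$ is then always irreducible under the entries of the monodromy matrix. This holds for every regular solution $R(u)$ (Theorem \ref{thm-irr}).

For the four solutions of \cite{PdA}, we insert $c_1,\dots,c_n$ one at a time into an array with $N+M$ rows, by an explicit rule. The insertion gives the exact order of the zero or pole at each step, and the final array gives the highest weight of $W_\bc$. Two sequences lead to equivalent fused solutions if and only if they have the same array (Theorem \ref{thm-main}). If $\dim V\geq2$, the subspace $W_\bc$ is proper if and only if two parameters differ by $1$ (Proposition \ref{prop-inv}).

We then determine the set which replaces the hook partitions. It consists of the multisegments which do not contain segments $[a_1,b_1],\dots,[a_{M+1},b_{M+1}]$ such that
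\[
a_1<\dots<a_{M+1},\qquad b_1<\dots<b_{M+1},\qquad b_1-a_{M+1}\geq N-M .
\]
They parametrize the fused solutions up to equivalence, and also the irreducible subquotients of tensor products of evaluation vector representations of the super Yangian or of the quantum affine superalgebra. The same condition decides whether a value of the fusion function of the Hecke algebra acts by a non-zero operator on $V^{\otimes n}$ (Theorem \ref{thm-hook}).

\para{3.} We solve the third problem for primitive idempotents. The fusion function of the symmetric group or of the Hecke algebra gives such an idempotent exactly at the contents of standard tableaux of Young diagrams and of Young diagrams rotated by a half-turn, up to translation (Theorem \ref{thm-idem}). The list for $S_3$ was computed in \cite[Proposition 5.8]{PdA}. We show that non-primitive idempotents of $\C S_n$ also occur for every $n\geq4$. We do not classify these.

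\para{4.} Fusion formulas for Young diagrams go back to Jucys \cite{Ju} and Cherednik \cite{Ch}, and their form with consecutive evaluations is due to \cite{Mo1,IMO}. Skew diagrams are treated in \cite{Ch,NT}. Guizzi, Nazarov and Papi \cite{GNP}, following Cherednik and using \cite{AK}, obtain every simple module of the affine Hecke algebra by fusion, at one specially ordered sequence for each multisegment. In the graded case, Lu and Mukhin \cite{LM} study skew representations and the Drinfeld functor. Kwon and Lee \cite{KL} construct, by an ordered fusion compatible with truncation of the rank, modules which are irreducible or zero. Theorem \ref{thm-hook} says exactly when a truncation is zero. For $M=0$ the condition is the familiar bound on the lengths of the segments, and for $N=0$ it is related to the description of the multisegment duality in \cite{KZ}. For $N,M>0$, we know of no earlier statement of this criterion beyond skew diagrams, nor of the insertion rule.

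Several of our tools come from the theory of crystals. The proof of Proposition \ref{prop-socle} adapts an argument of Kang, Kashiwara, Kim and Oh \cite{KKKO}. The operators $f_x$ of Section \ref{sec-hook} are the known crystal operators on multisegments, which describe the branching of affine Hecke algebras \cite{LTV,Va}. Thus, in the ungraded case, the form of the answer is expected from that theory. Our insertion has the form of Kashiwara's rule for tensor products of elementary crystals, and the induction in Proposition \ref{prop-rows} is modelled on his recursion for Demazure crystals \cite{Ka}. These two structures also govern the localized categories of quiver Hecke algebras, see \cite{KN}. No result on crystals is assumed below.

\para{5.} Section \ref{sec-prel} fixes the notation and states the known results that we use. Section \ref{sec-irr} deals with an arbitrary regular solution. The insertion algorithm is established in Section \ref{sec-ins}, and the classification by multisegments in Section \ref{sec-hook}. Section \ref{sec-idem} concerns idempotents.

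\section{Preliminaries}\label{sec-prel}

\para{1. Consecutive evaluations.} Let $f$ be a non-zero meromorphic function of $u_1,\dots,u_n$ with values in a finite-dimensional space, and let $\bc\in\C^n$. Write
\[
f=(u_1-c_1)^{-p_1}\bigl(f_1(u_2,\dots,u_n)+O(u_1-c_1)\bigr),\qquad f_1\neq0 .
\]
Treat $f_1$ in the same way at $u_2=c_2$, and so on. This gives integers $p_1,\dots,p_n$, the \emph{pole orders} of $f$ at $\bc$, and a non-zero vector $f^\circ(\bc)$, the \emph{leading coefficient}. A negative pole order is a zero. If all $p_k$ vanish, then $f^\circ(\bc)$ is the ordinary consecutive evaluation. Otherwise the ordinary evaluation is undefined or zero, according as the first non-zero $p_k$ is positive or negative.

If $\varphi$ is a linear map and $\varphi(f^\circ(\bc))\neq0$, then this vector is the leading coefficient of $\varphi\circ f$, and the pole orders of $f$ and $\varphi\circ f$ agree.

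\para{2. Fused solutions.} Let $V$ be a non-zero finite-dimensional complex vector space, and let $\Pe$ be the permutation of $V\otimes V$. Subscripts indicate the copies of $V$ on which an operator acts. Let $R(u)\in\End(V\otimes V)$ be a meromorphic solution of
\[
R_{1,2}(u)R_{1,3}(u+v)R_{2,3}(v)=R_{2,3}(v)R_{1,3}(u+v)R_{1,2}(u).
\]
We always assume that $R$ is \emph{regular}: its leading coefficient at $0$ is proportional to $\Pe$. In particular, $R(u)$ is invertible for generic $u$. Put $G(u)=R_{1,2}(u)R_{2,1}(-u)$. The leading coefficient of the Yang--Baxter equation at $v=-u$ gives $G(u)\otimes\Id=\Id\otimes G(-u)$. Using this for $u$ and for $-u$, we see that $G(u)$ is a scalar:
\begin{equation}\label{unit}
R_{1,2}(u)R_{2,1}(-u)=\gamma(u)\,\Id .
\end{equation}

For $\bc\in\C^n$, the \emph{monodromy matrix} is
\[
T_\bc(u):=R_{n,0}(c_n-u)\cdots R_{1,0}(c_1-u)\in\End(V^{\otimes n}\otimes V),
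\]
where the last copy of $V$ is labelled by $0$. The \emph{fusion function} is given by $F(u_1)=\Id$ and
\begin{equation}\label{F}
F(u_1,\dots,u_n)=T_{(u_1,\dots,u_{n-1})}(u_n)\,\bigl(F(u_1,\dots,u_{n-1})\otimes\Id\bigr).
\end{equation}
It equals the lexicographically ordered product of the $R_{i,j}(u_i-u_j)$, $i<j$ \cite[Lemma 4.1]{PdA}. For $\bd\in\C^{m}$, the \emph{fused solution} on $V^{\otimes n}\otimes V^{\otimes m}$, with copies labelled $1,\dots,n,\un1,\dots,\un m$, is
\begin{equation}\label{fused}
R_{\bc,\bd}(u):=\prod_{j=1,\dots,m}^{\rightarrow}\ \prod_{i=1,\dots,n}^{\leftarrow}R_{i,\un j}(u+c_i-d_j)
=\prod_{i=1,\dots,n}^{\leftarrow}\ \prod_{j=1,\dots,m}^{\rightarrow}R_{i,\un j}(u+c_i-d_j).
\end{equation}
An arrow shows the direction in which the index increases. These operators form a family of solutions of the Yang--Baxter equation \cite[Theorem 3.2]{PdA}.

\para{3. Modules.} A \emph{module} is a finite-dimensional space $W$ with a meromorphic, generically invertible function $T(u)\in\End(W\otimes V)$ such that, on $W\otimes V\otimes V$,
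\begin{equation}\label{RTT}
T_1(u)T_2(v)R_{1,2}(u-v)=R_{1,2}(u-v)T_2(v)T_1(u).
\end{equation}
Given a basis $(e_i)$ of $V$, we write $T(u)(w\otimes e_j)=\sum_i t_{ij}(u)w\otimes e_i$. Submodules, homomorphisms and irreducibility refer to the operators $t_{ij}(u)$.

For $x\in\C$, let $W[x]$ be the module $W\otimes V$ with matrix $R_{1,0}(x-u)T_0(u)$, where $1$ labels the copy of $V$ in $W[x]$. Starting from $\C$ with $T=\Id$, we obtain the module $V_\bc:=\C[c_1]\cdots[c_n]$. It is the space $V^{\otimes n}$ with matrix $T_\bc(u)$.

\para{4. The solutions of type $\gl_{N|M}$.} Let $V=\C^{N|M}$ have basis $e_1,\dots,e_d$, where $d=N+M$. The indices $i\leq N$ are even and the others are odd. Put $s_i=1$ for even $i$ and $s_i=-1$ for odd $i$. Put $\kappa_{ij}=-1$ if $i$ and $j$ are both odd, and $\kappa_{ij}=1$ otherwise.

Let $q\in\C^\times$ be either $1$ or not a root of unity. If $q\neq1$, we fix a logarithm of $q$ and put $[u]=(q^u-q^{-u})/(q-q^{-1})$. If $q=1$, we put $q^u=1$ and $[u]=u$. Define
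\begin{equation}\label{R}
R(u)(e_i\otimes e_j)=\kappa_{ij}\,e_i\otimes e_j+\beta_{ij}(u)\,e_j\otimes e_i,
\end{equation}
where
\[
\beta_{ij}(u)=-\frac{q^{u}}{[u]}\ \ (i<j),\qquad
\beta_{ij}(u)=-\frac{q^{-u}}{[u]}\ \ (i>j),\qquad
\kappa_{ii}+\beta_{ii}(u)=\kappa_{ii}\frac{[u-s_i]}{[u]} .
\]
This covers the four solutions of \cite{PdA}, whose multiplicative spectral parameter is $q^{2u}$. The solution is regular, and
\[
\gamma(u)=1-\frac1{[u]^2}=\frac{[u-1][u+1]}{[u]^2}.
\]
For this solution we take the parameters in the group $\K:=\C/\{u: [u]=0\}$, which contains $\Z$. For $x,y\in\K$, we write $x\leq y$ if $y-x\in\Z_{\geq0}$.

Up to the signs of the graded convention, $V_\bc$ is a tensor product of evaluation vector representations of the Yangian of $\gl_{N|M}$ (if $q=1$) or of the quantum affine superalgebra (if $q\neq1$). In particular, its submodules are stable under the subalgebra $U_q(\gl_{N|M})$, read as $U(\gl_{N|M})$ if $q=1$; see \cite{LM,Zh}.

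\para{5. The Hecke algebra.} Let $H_n$ be the algebra generated by $\sigma_1,\dots,\sigma_{n-1}$, with the braid relations and $\sigma_i^2=(q-q^{-1})\sigma_i+1$. For $q=1$ it is $\C S_n$. Put $\sigma_i(u)=\sigma_i-q^u/[u]$ and
\[
\Psi(u_1,\dots,u_n):=\prod_{k=1,\dots,n-1}^{\rightarrow}\sigma_k(u_1-u_{k+1})\cdots\sigma_1(u_k-u_{k+1}),
\qquad \Phi:=\Psi\,\sigma_{w_n}^{-1}.
\]
Here $\sigma_w$, $w\in S_n$, is the standard basis and $w_n$ is the longest permutation. The algebra $H_n$ acts on $V^{\otimes n}$ by $\rho(\sigma_i(u))=R_{i,i+1}(u)\Pe_{i,i+1}$. By \cite[Lemma 4.6]{PdA},
\begin{equation}\label{F-Psi}
F=\rho(\Psi)\,\Pe_{w_n},
\end{equation}
where $\Pe_{w_n}$ reverses the tensor factors.

For a partition $\nu$ of $n$, let $S^\nu$ be the simple $H_n$-module, with its seminormal basis $(v_\cT)$ indexed by standard tableaux. The content of a node $\theta$ in row $i$ and column $j$ is $\cc(\theta)=j-i$, and $\cc(\cT|k)$ is the content of the node of $\cT$ containing $k$. We use the following two results.

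\emph{Schur--Weyl duality} \cite{BR,Se,Mi}. As a module over $U_q(\gl_{N|M})\otimes H_n$, we have $V^{\otimes n}=\bigoplus L_\nu\otimes S^\nu$. The sum is over the partitions of $n$ with $\nu_{N+1}\leq M$, and the $L_\nu$ are irreducible. In particular, $\rho$ is injective if $N\geq n$ or $M\geq n$. If $N\geq n$, the highest weight of $L_\nu$ is $(\nu_1,\dots,\nu_n,0,\dots,0)$.

\emph{Fusion formula} \cite{Mo1,IMO}. Let $\cT$ be a standard Young tableau. The ordinary consecutive evaluation of $\Phi$ at $(\cc(\cT|1),\dots,\cc(\cT|n))$ exists. It is a non-zero multiple of the primitive idempotent $E_\cT$ which projects onto $v_\cT$.

\section{Invariant subspaces for arbitrary parameters}\label{sec-irr}

In this section $R$ is any regular solution. For every $\bc\in\C^n$, we define
\[
W_\bc:=\im F^\circ(\bc)\subset V^{\otimes n}.
\]
This is the subspace of \cite{PdA} whenever the ordinary evaluation exists and is non-zero.

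\begin{proposition}\label{prop-socle}
Let $W$ be an irreducible module, let $x\in\C$, and let $r\in\End(W\otimes V)$ be the leading coefficient of $T(u)$ at $u=x$.
\begin{enumerate}
\item The image of $r$ is the unique irreducible submodule of $W[x]$.
\item For every non-zero $w\in W$, we have $r(w\otimes V)\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Taking the leading coefficient in the first variable of (\ref{RTT}), we get
\begin{equation}\label{inter}
r_1\,T_0(u)R_{1,0}(x-u)=R_{1,0}(x-u)T_0(u)\,r_1 .
\end{equation}

(i) By (\ref{inter}), $\im r$ is a non-zero submodule of $W[x]$. We show that it lies in every non-zero submodule $K$. Let $K'\subset W$ be spanned by the components $w_i$ of all the vectors $\sum_i w_i\otimes e_i$ of $K$. For generic $u$,
\[
T_0(u)(K\otimes V)\subset R_{1,0}(x-u)^{-1}(K\otimes V)\subset K'\otimes V\otimes V .
\]
Extracting the coefficient of $e_i$ in the copy $1$, we see that $K'$ is a submodule of $W$. Hence $K'=W$.

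The space $K\otimes V$ is stable under the leading coefficient of $R_{1,0}(x-u)T_0(u)$ at $u=x$, which is proportional to $\Pe_{1,0}r_0$. This operator sends $\sum_i w_i\otimes e_i\otimes v$ to $\sum_i r(w_i\otimes v)\otimes e_i$. Therefore $r(K'\otimes V)\subset K$, that is, $\im r\subset K$.

(ii) By (\ref{inter}), we have $r_1T_0(u)=R_{1,0}(x-u)T_0(u)\,r_1R_{1,0}(x-u)^{-1}$. So the vectors $w$ with $r(w\otimes V)=0$ form a submodule of $W$. It is proper since $r\neq0$, and thus it is zero.
\end{proof}

\begin{theorem}\label{thm-irr}
For every $\bc$, the subspace $W_\bc$ is an irreducible submodule of $V_\bc$. For all $\bc$ and $\bd$, the operator $R_{\bc,\bd}(u)$ preserves $W_\bc\otimes W_\bd$.
\end{theorem}

\begin{proof}
By (\ref{F}), $F(u_1,\dots,u_n)$ is obtained from $F(u_1,\dots,u_k)$ by left multiplication by factors $R_{i,j}(u_i-u_j)$ with $j>k$. These are defined and invertible at $u_1=c_1,\dots,u_k=c_k$ when the other variables are generic. It follows that, with $\bc'=(c_1,\dots,c_{k-1})$, the operator $F^\circ(c_1,\dots,c_k)$ and the integer $p_k$ are the leading coefficient and the pole order of $T_{\bc'}(u)(F^\circ(\bc')\otimes\Id)$ at $u=c_k$.

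Assume that $W_{\bc'}$ is an irreducible submodule. Then $p_k$ is the pole order at $c_k$ of its matrix $T(u)$, and $W_{(c_1,\dots,c_k)}$ is the image of the corresponding leading coefficient $r$. The first assertion now follows from Proposition \ref{prop-socle} by induction, starting from the module $\C$.

The first expression in (\ref{fused}) is a product of matrices $T_\bc(d_j-u)$, so it preserves $W_\bc\otimes V^{\otimes m}$. By (\ref{unit}), the second one is $\prod_{i,j}\gamma(u+c_i-d_j)$ times a product of matrices $T_\bd(u+c_i)^{-1}$, so it preserves $V^{\otimes n}\otimes W_\bd$.
\end{proof}

We say that $\bc$ and $\bc'$ are \emph{equivalent} if there is a linear isomorphism $W_\bc\to W_{\bc'}$ which, for every $\bd$, carries the restrictions of $R_{\bc,\bd}(u)$ and $R_{\bd,\bc}(u)$ to those of $R_{\bc',\bd}(u)$ and $R_{\bd,\bc'}(u)$. Taking $\bd=(0)$ shows that such a map is an isomorphism of modules. Conversely, if $\bc'$ is a permutation of $\bc$, the last paragraph of the proof shows that any isomorphism of modules is an equivalence.

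\section{Invariant subspaces and highest weights}\label{sec-ins}

From now on, $R$ is the solution (\ref{R}).

\subsection{The insertion algorithm}

An \emph{array} is a sequence $A=(A_1,\dots,A_d)$ of finite multisets of elements of $\K$, called its rows. Let $m_b(x)$ be the multiplicity of $x$ in $A_b$. For $b=1,\dots,d$, define
\begin{equation}\label{lambda}
\lambda^A_b(u):=\prod_{a=1}^d\kappa_{ab}^{|A_a|}\ \prod_{x\in A_b}\frac{[u-x+s_b]}{[u-x]}\ \prod_{a>b}\,\prod_{x\in A_a}\gamma(u-x).
\end{equation}
The pole order of $\lambda_b^A$ at $x$ is
\begin{equation}\label{pb}
p^A_b(x)=m_b(x)-m_b(x+s_b)+\sum_{a>b}\bigl(2m_a(x)-m_a(x-1)-m_a(x+1)\bigr).
\end{equation}

\begin{definition}
To \emph{insert} $x$ into $A$ is to add $x$ to the row $A_a$, where $a$ is the smallest index for which $p_a^A(x)$ is maximal. The array $A(\bc)$ is obtained from the empty array by inserting $c_1,\dots,c_n$ in this order.
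\end{definition}

Let $\omega_1,\dots,\omega_d$ be the standard basis of $\Z^d$. We order $\Z^d$ lexicographically and give $e_i$ the weight $\omega_i$. A module is \emph{graded} if it is $\Z^d$-graded and $t_{ij}(u)$ has weight $\omega_j-\omega_i$. Since $R(u)$ preserves weights, $V_\bc$ and $W_\bc$ are graded. A \emph{highest vector} is a non-zero homogeneous vector $\xi$ such that
\[
t_{ij}(u)\xi=0\quad(i>j),\qquad t_{bb}(u)\xi=\lambda_b(u)\xi\quad(b=1,\dots,d)
\]
for some functions $\lambda_b$. We call $\lambda=(\lambda_1,\dots,\lambda_d)$ its \emph{highest weight}.

\begin{theorem}\label{thm-main}
Let $\bc\in\K^n$ be arbitrary.
\begin{enumerate}
\item The $k$-th pole order of $F$ at $\bc$ is $\max_b p_b^{A}(c_k)$, where $A=A(c_1,\dots,c_{k-1})$.
\item The irreducible module $W_\bc$ has a highest vector, unique up to a scalar. Its highest weight is $\lambda^{A(\bc)}$, and its weight is the sequence of the sizes of the rows of $A(\bc)$.
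\item The following are equivalent: $A(\bc)=A(\bc')$; the modules $W_\bc$ and $W_{\bc'}$ are isomorphic; $\bc$ and $\bc'$ are equivalent.
\end{enumerate}
\end{theorem}

\subsection{Highest vectors}

The next two lemmas are standard. We prove them in our conventions.

\begin{lemma}\label{lem-hw}
An irreducible graded module has at most one highest vector, up to a scalar. Two irreducible graded modules with highest vectors of the same highest weight are isomorphic.
\end{lemma}

\begin{proof}
In components, (\ref{RTT}) reads
\begin{equation}\label{comp}
\kappa_{jl}\,t_{ij}(u)t_{kl}(v)+\beta_{jl}\,t_{il}(u)t_{kj}(v)=\kappa_{ik}\,t_{kl}(v)t_{ij}(u)+\beta_{ki}\,t_{il}(v)t_{kj}(u),
\end{equation}
where the functions $\beta$ are taken at $u-v$. Let $\xi$ be a highest vector. Consider a product $t_{i_1j_1}(u_1)\cdots t_{i_mj_m}(u_m)$ of weight $\geq0$, with generic arguments. We claim that it acts on $\xi$ by a scalar which depends only on the product and on $\lambda$, and which is zero if the weight is positive.

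By (\ref{comp}), we can move the smallest column index to the right, without changing the multisets of row and column indices. So we may assume that $j_m$ is the smallest column index. Then $i_m\geq j_m$, since otherwise the weight would be negative. The last factor thus kills $\xi$ or multiplies it by $\lambda_{j_m}(u_m)$. The claim follows by induction on $m$.

Hence the submodule generated by $\xi$ is spanned by $\xi$ and by vectors of smaller weights. This gives the first assertion. Let now $\xi\in W$ and $\xi'\in W'$ have the same highest weight. By the claim, the submodule of $W\oplus W'$ generated by $(\xi,\xi')$ contains neither $(\xi,0)$ nor $(0,\xi')$. If $W$ and $W'$ are irreducible, it is therefore the graph of an isomorphism.
\end{proof}

\begin{lemma}\label{lem-gr}
Subquotients of the modules $V_\bc$ are graded, and homomorphisms between them preserve weights.
\end{lemma}

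\begin{proof}
Consider $t_{bb}(u)$ on the subspace of weight $\mu$ of $V_\bc$. If $q=1$, it equals $\pm(1+s_b\mu_b/u+O(u^{-2}))$ as $u\to\infty$. If $q\neq1$, then $R(c-u)$ has a triangular limit as $q^{2u}\to\infty$, and $t_{bb}(u)$ tends to $\pm q^{s_b\mu_b}$. In both cases these expansions determine $\mu$.
\end{proof}

The following proposition is the main step.

\begin{proposition}\label{prop-step}
Let $W$ be an irreducible graded module with a highest vector $\xi$ of weight $\mu$ and highest weight $\lambda$. Let $p$ and $r$ be the pole order and the leading coefficient of $T(u)$ at $x$. Then $p$ is the largest of the pole orders of $\lambda_1,\dots,\lambda_d$ at $x$. If $a$ is the first index for which it is attained, then $r(\xi\otimes e_a)$ is a highest vector of $W[x]$, of weight $\mu+\omega_a$ and highest weight
\begin{equation}\label{new}
\lambda'_j(u)=\kappa_{aj}\,\lambda_j(u)\cdot
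\begin{cases}
\gamma(u-x)&\text{if }j<a,\\
[u-x+s_a]/[u-x]&\text{if }j=a,\\
1&\text{if }j>a.
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
We define $a$ instead as the smallest index such that $\eta:=r(\xi\otimes e_a)$ is non-zero. It exists by Proposition \ref{prop-socle}(ii). We will see at the end that the two definitions agree. Write $R$ for $R_{1,0}(x-u)$ and $\beta_{ij}$ for $\beta_{ij}(x-u)$. For a fixed $j$, the sign $\equiv$ denotes equality in $W\otimes V\otimes V$ modulo the terms whose last factor is $e_i$ with $i<j$.

\emph{Step 1: $\eta$ is a highest vector with highest weight (\ref{new}).} We have to show that
\begin{equation}\label{sing}
R\,T_0(u)(\eta\otimes e_j)\equiv\lambda_j'(u)\,\eta\otimes e_j .
\end{equation}
By (\ref{inter}), the left-hand side is $r_1T_0(u)\bigl(\xi\otimes R(e_a\otimes e_j)\bigr)$. On $\xi\otimes V\otimes V$, the operator $T_0(u)$ does not increase the last index, and its diagonal entries are the $\lambda_i(u)$. For $j\geq a$, formula (\ref{sing}) therefore follows from (\ref{R}).

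For $j<a$, we have $r(\xi\otimes e_j)=0$. So $\eta\otimes e_j=r_1(\xi\otimes z)$, where $z=e_a\otimes e_j-\kappa_{aj}\beta_{aj}\,e_j\otimes e_a$. Moreover,
\[
Rz=\kappa_{aj}(1-\beta_{aj}\beta_{ja})\,e_a\otimes e_j=\kappa_{aj}\,\gamma(u-x)\,e_a\otimes e_j .
\]
Applying (\ref{inter}) to $\xi\otimes z$, we get (\ref{sing}) again.

\emph{Step 2: the coefficient of $e_a$ in $\eta$ is non-zero.} Write $\eta=\sum_k w_k\otimes e_k$, and let $b$ be the largest index with $w_b\neq0$. Fix $i\geq j$ and put $Z=T_0(u)(\eta\otimes e_j)$. The coefficient of $e_k\otimes e_l$ in $Z$ is $t_{lj}(u)w_k$.

Suppose that $b>j$. Since $R^{-1}$ preserves weights, $t_{ij}(u)w_b$ is a linear combination of the coefficients of $e_b\otimes e_i$ and $e_i\otimes e_b$ in $RZ$. By (\ref{sing}), these are $\delta_{ij}\lambda'_j(u)w_b$ and $0$.

Suppose that $b\leq j$. Then $i=b$ or $w_i=0$. So the coefficient of $e_b\otimes e_i$ in $RZ$ is a non-zero multiple of $t_{ij}(u)w_b$. By (\ref{sing}), it equals $\delta_{ij}\lambda'_j(u)w_b$.

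Thus $w_b$ is a highest vector of $W$. Its weight is $\mu+\omega_a-\omega_b$, so $b=a$ by Lemma \ref{lem-hw}.

\emph{Step 3.} The function $(u-x)^p\lambda_j(u)$ has no pole at $x$, and its value at $x$ is the coefficient of $\xi\otimes e_j$ in $r(\xi\otimes e_j)$. This value is zero for $j<a$, and it is non-zero for $j=a$ by Step 2. This identifies $p$ and $a$ as in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Adding $x$ to the row $A_a$ changes $\lambda^A$ exactly as in (\ref{new}). So (i) and (ii) follow by induction from Proposition \ref{prop-step}, Lemma \ref{lem-hw} and the recursion in the proof of Theorem \ref{thm-irr}.

Suppose that $A(\bc)=A(\bc')$. Then $W_\bc\cong W_{\bc'}$ by Lemma \ref{lem-hw}, and $\bc'$ is a permutation of $\bc$. So $\bc$ and $\bc'$ are equivalent. An equivalence is an isomorphism of modules. Finally, an isomorphism gives $\lambda^{A(\bc)}=\lambda^{A(\bc')}$, by Lemmas \ref{lem-hw} and \ref{lem-gr}. It remains to see that $\lambda^A$ determines $A$. Once the rows of index $>b$ are known, (\ref{pb}) gives $m_b(x)-m_b(x+s_b)$ for all $x$. This determines $m_b$, since $m_b$ has finite support and $1$ has infinite order in $\K$.
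\end{proof}

\begin{example}
Let $N|M=1|1$ and $\bc=(0,1,-1,0)$. These are the contents of a tableau of shape $(2,2)$, which is not a hook. The first three insertions give $A=(\{0,1\},\{-1\})$, with $p_1^A(0)=p_2^A(0)=-1$. So the last evaluation meets a simple zero, and $A(\bc)=(\{0,0,1\},\{-1\})$. The sequence $(0,0,1,-1)$ has pole orders $(0,1,0,0)$ and gives the same array. The two sequences are therefore equivalent.\hfill$\triangle$
\end{example}

\begin{remark}
The proof of (i) and (ii) uses neither Lemma \ref{lem-gr} nor the order of $q$. These two assertions remain true if $q\neq\pm1$ is a root of unity.\hfill$\triangle$
\end{remark}

\subsection{Non-invertible evaluations}

\begin{proposition}\label{prop-inv}
Let $N+M\geq2$. Then $F^\circ(\bc)$ is non-invertible if and only if $c_i-c_j=1$ for some $i,j$.
\end{proposition}

\begin{proof}
Let $\bc'=(c_1,\dots,c_{n-1})$. As $W_\bc\subset W_{\bc'}\otimes V$, we may assume by induction that $F^\circ(\bc')$ is invertible. For $i<n$, let $r^{(i)}$ be the leading coefficient of $R_{i,0}(c_i-u)$ at $u=c_n$. It has a non-zero diagonal entry at $e_{a_i}\otimes e_1$, where $a_i=1$ if $c_i=c_n$ and $a_i=2$ otherwise.

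The product of these entries is the diagonal entry of $r^{(n-1)}\cdots r^{(1)}$ at $e_{a_1}\otimes\dots\otimes e_{a_{n-1}}\otimes e_1$. So this operator is non-zero, and it is the leading coefficient of $T_{\bc'}(u)$. By regularity and (\ref{unit}), $r^{(i)}$ is non-invertible exactly when $c_i-c_n=\pm1$.
\end{proof}

\section{Invariant subspaces and hook multisegments}\label{sec-hook}

\subsection{Multisegments}

A \emph{segment} is a set $[a,b]=\{a,a+1,\dots,b\}\subset\K$ with $a\leq b$. We say that it \emph{starts} at $a$, and its length is its cardinality. A \emph{multisegment} $\fm$ is a finite multiset of segments. Its size is the sum of their lengths. The symbol $[x+1,x]$ stands for the empty set, and is discarded when it appears.

For $x\in\K$ and $t\geq x$, put
\[
h_x(t)=\#\{[x,b]\in\fm: b\geq t\}-\#\{[x+1,b]\in\fm: b>t\},\qquad \varepsilon_x(\fm)=\max_t h_x(t)\geq0 .
\]
Let $t$ be the first point where the maximum is attained. If $t>x$, then $h_x(t-1)<h_x(t)$, so $[x+1,t]\in\fm$. In all cases, we define $f_x\fm$ by replacing one copy of $[x+1,t]$ by $[x,t]$. This raises $h_x$ by $2$ before $t$ and by $1$ at $t$, and does not change it after $t$. We put
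\[
\fm(\bc):=f_{c_n}\cdots f_{c_1}(\emptyset).
\]

Suppose that $\varepsilon_x(\fm)>0$, and let $t$ be the last point where the maximum is attained. Then $[x,t]\in\fm$. Replacing one copy of it by $[x+1,t]$ gives a multisegment $\fn$ with $f_x\fn=\fm$ and $\varepsilon_x(\fn)=\varepsilon_x(\fm)-1$. To \emph{strip} $x$ is to repeat this operation until $\varepsilon_x=0$. If some segment starts at $x$ and none starts at $x+1$, then $\varepsilon_x>0$. By induction on the size, every multisegment is thus of the form $\fm(\bc)$.

\begin{definition}
A \emph{chain} of length $k$ in $\fm$ is a sequence $[a_1,b_1],\dots,[a_k,b_k]$ of segments of $\fm$ with $a_1<\dots<a_k$ and $b_1<\dots<b_k$. We call $\fm$ an \emph{$(N|M)$-hook} if it has no chain of length $M+1$ with $b_1-a_{M+1}\geq N-M$.
\end{definition}

Put $U_\bc(V):=\rho(\Psi^\circ(\bc))\,V^{\otimes n}$. By (\ref{F-Psi}), this space is either zero or $W_\bc$. In the second case, $F$ and $\Psi$ have the same pole orders at $\bc$. The second case always holds if $N\geq n$ or $M\geq n$.

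\begin{theorem}\label{thm-hook}
Let $V=\C^{N|M}$.
\begin{enumerate}
\item The $k$-th pole order of $\Psi$ at $\bc$ is $\varepsilon_{c_k}(\fm(c_1,\dots,c_{k-1}))$. Up to isomorphism, the module $U_\bc(V)$ depends only on $\fm=\fm(\bc)$. We denote it by $U_\fm(V)$.
\item The module $U_\fm(V)$ is non-zero if and only if $\fm$ is an $(N|M)$-hook.
\item The map $\fm\mapsto U_\fm(V)$ is a bijection from the $(N|M)$-hooks of size $n$ onto the isomorphism classes of irreducible subquotients of the modules $V_\bc$, $\bc\in\K^n$.
\end{enumerate}
\end{theorem}

\begin{example}
Let $\bc$ be the sequence of contents of a standard tableau of a skew diagram. When a node of content $x$ is added, no column has its bottom at content $x$. A column has its bottom at content $x+1$ only if the new node extends it. Hence all pole orders of $\Psi$ vanish, and the segments of $\fm(\bc)$ are the sets of contents of the columns. This multisegment is an $(N|M)$-hook if and only if the diagram contains no rectangle with $N+1$ rows and $M+1$ columns. For a partition $\nu$, this is the condition $\nu_{N+1}\leq M$.\hfill$\triangle$
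\end{example}

\subsection{Change of rank}

Let $V$ be spanned by consecutive basis vectors of a larger space $V'=\C^{N'|M'}$. For a subquotient $L$ of $V'_\bc$, let $L|_V$ be the sum of the weight spaces whose weights involve only the indices of $V$. We equip it with the operators $t_{ij}(u)$ for these indices. This \emph{truncation} is exact by Lemma \ref{lem-gr}, and (\ref{R}) gives
\[
V'_\bc|_V=V_\bc,\qquad U_\bc(V')|_V=U_\bc(V).
\]

\begin{proof}[Proof of Theorem \ref{thm-hook}(i)]
Take $V'\supset V$ with $N'\geq n$. We claim that, after each insertion, the functions (\ref{lambda}) for $V'$ are expressed in terms of the current multisegment $\fm$ by
\begin{equation}\label{drin}
\lambda_l(u)=\prod_{[a,b]\in\fm,\ b-a+1\geq l}\frac{[u-a+1]}{[u-a]} .
\end{equation}
Assume this before the insertion of $x$. The pole order of $\lambda_l$ at $x$ is then $h_x(x+l-1)$. It vanishes for $l\geq n$, since $\fm$ has size less than $n$. So the largest pole order is $\varepsilon_x(\fm)$, and $x$ is inserted in an even row $l$, where $t=x+l-1$ is the point used to define $f_x$. Since
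\[
\gamma(u-x)=\frac{[u-x+1]}{[u-x]}\Big/\frac{[u-x]}{[u-x-1]},
\]
replacing $[x+1,t]$ by $[x,t]$ changes (\ref{drin}) as in (\ref{new}). This proves the claim.

The formula for the pole orders follows from Theorem \ref{thm-main}(i). By Lemma \ref{lem-hw}, the module $U_\bc(V')$ depends only on $\fm(\bc)$. Hence so does its truncation.
\end{proof}

Now fix $n$ and put $V^+=\C^{N|M+n+1}$, so that $V$ is spanned by its first $d$ basis vectors. For $\fm=\fm(\bc)$ of size at most $n+1$, let $A^+(\fm)$ be the array of $\bc$ computed for $V^+$. It is well defined by Theorems \ref{thm-hook}(i) and \ref{thm-main}(iii). For $\fm$ of size at most $n$, the array $A^+(f_x\fm)$ is obtained by inserting $x$ into $A^+(\fm)$, and a comparison of pole orders gives
\begin{equation}\label{eps}
\varepsilon_x(\fm)=\max_b\,p_b^{A^+(\fm)}(x).
\end{equation}
We say that an array has \emph{depth at most $j$} if its rows of index $>j$ are empty.

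\begin{lemma}\label{lem-plus}
Let $\fm,\fm'$ have size at most $n$.
\begin{enumerate}
\item We have $U_\fm(V)\neq0$ if and only if $A^+(\fm)$ has depth at most $d$. In this case, for $\fm=\fm(\bc)$, its first $d$ rows form the array $A(\bc)$ computed for $V$.
\item If $A^+(\fm)=A^+(\fm')$, then $\fm=\fm'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If the depth is at most $d$, the highest vector of $U_\fm(V^+)$ survives the truncation. Conversely, if $U_\bc(V)\neq0$, the pole orders of $F$ at $\bc$ are the same for $V$ and $V^+$. By induction and Theorem \ref{thm-main}(i), the maximum at each insertion for $V^+$ is then attained in one of the first $d$ rows. So the two insertions agree.

(ii) We use induction on the size. For $\fm\neq\emptyset$, choose $x$ with $\varepsilon_x(\fm)>0$. By (\ref{eps}), we can write $\fm=f_x\fn$ and $\fm'=f_x\fn'$. Adding $x$ to the row $a$ raises $p_b(x)$ by $2$, $1$ or $0$, according as $b<a$, $b=a$ or $b>a$. So, after an insertion, the row which received $x$ is the last one where $p_b(x)$ is maximal. Hence $A^+(\fn)=A^+(\fn')$, and $\fn=\fn'$.
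\end{proof}

\subsection{The hook condition}

The insertion, the operators $f_x$ and the hook condition treat the classes of $\K/\Z$ independently, and are invariant under translation. In this subsection we may therefore assume that all segments lie in $\Z$. We say that $\fm$ satisfies $C(k,x,y)$ if it has a chain of length $k\geq1$ with $a_k\leq x$ and $b_1\geq y$.

\begin{lemma}\label{lem-chain}
Let $y-x\geq1-k$ and $z\neq x$. Then $\fm$ satisfies $C(k,x,y)$ if and only if $f_z\fm$ does.
\end{lemma}

\begin{proof}
Let $f_z$ replace $[z+1,t]$ by $[z,t]$. If $t=z$, we formally add $[z+1,z]$ to $\fm$. This has no effect on $C(k,x,y)$, since the members of a relevant chain satisfy $b_i-a_i\geq y-x+k-1\geq0$. Only the chains through the modified segment need attention.

Take such a chain in $f_z\fm$, through $[z,t]$. Then $z<x$. If no member starts at $z+1$, replace $[z,t]$ by $[z+1,t]$. Otherwise the next member is $[z+1,b]$ with $b>t$. In $\fm$, the inequality $h_z(t)\geq h_z(b)$ reads
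\[
\#\{[z,b']: t\leq b'<b\}\geq\#\{[z+1,b']: t<b'\leq b\}\geq1 .
\]
Any segment counted on the left can replace $[z,t]$.

Take now such a chain in $\fm$, through $[z+1,t]$. If no member starts at $z$, replace $[z+1,t]$ by $[z,t]$. Otherwise the previous member is $[z,b]$ with $b<t$. In $\fm$, the inequality $h_z(t)>h_z(b)$ reads
\[
\#\{[z+1,b']: b<b'\leq t\}>\#\{[z,b']: b\leq b'<t\}\geq1 .
\]
So a segment counted on the left remains in $f_z\fm$, and it can replace $[z+1,t]$.
\end{proof}

\begin{proposition}\label{prop-rows}
Let $0\leq j\leq d$, and let $N_j$ and $M_j$ be the numbers of even and odd indices among $1,\dots,j$. Let $\fm$ have size at most $n$. Then $A^+(\fm)$ has depth at most $j$ if and only if $\fm$ is an $(N_j|M_j)$-hook.
\end{proposition}

\begin{proof}
We use induction on $j$. For $j=0$, both conditions mean that $\fm$ is empty. Let $j\geq1$ and $s=s_j$. Starting from $\fm$, strip all the integers in turn, in decreasing order if $s=1$ and in increasing order if $s=-1$. Only finitely many steps have an effect, and $x+s$ is stripped just before $x$. Call the result $\fm^-$. It suffices to prove the two assertions below.

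\emph{(a) $A^+(\fm)$ has depth at most $j$ if and only if $A^+(\fm^-)$ has depth at most $j-1$.}

For an array of depth at most $j$, formula (\ref{pb}) gives $p_j(x)=m_j(x)-m_j(x+s)$, and $p_b(x)=0$ for $b>j$.

Suppose that $A^+(\fm)$ has depth at most $j$. Stripping $x$ only removes copies of $x$ from the array. Assume inductively that $m_j(x+s)=0$ when $x$ is stripped. Afterwards, (\ref{eps}) gives $0=\varepsilon_x\geq p_j(x)=m_j(x)$. So the row $j$ is empty at the end.

Conversely, suppose that $A^+(\fm^-)$ has depth at most $j-1$, and reinsert the stripped elements in reverse order. When a copy of $x$ is inserted, no copy of $x+s$ has been inserted yet, so $p_j(x)\geq0$. Hence $x$ goes into one of the first $j$ rows.

\emph{(b) $\fm$ is an $(N_j|M_j)$-hook if and only if $\fm^-$ is an $(N_{j-1}|M_{j-1})$-hook.}

Let $s=1$, so that $(N_j|M_j)=(j|0)$. The condition on $\fm$ says that all its segments have length at most $j$. If no segment starts at $x+1$, then $\varepsilon_x$ is the number of segments starting at $x$, and stripping $x$ shortens them all. By descending induction on $x$, the multisegment $\fm^-$ is obtained by shortening every segment of $\fm$ by one. This proves (b) in this case.

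Let $s=-1$, so that $(N_j|M_j)=(N|k)$ with $k\geq1$. For $x\in\Z$, put $y=x+N-k$. Then $\fm$ fails to be an $(N|k)$-hook if and only if it satisfies $C(k+1,x,y)$ for some $x$. Likewise, $\fm^-$ fails to be an $(N|k-1)$-hook if and only if it satisfies $C(k,x-1,y)$ for some $x$. Let $\fn_x$ be the multisegment reached when all $z<x$ have been stripped. By Lemma \ref{lem-chain},
\begin{align*}
\fm\text{ satisfies }C(k+1,x,y)&\iff\fn_x\text{ satisfies }C(k+1,x,y),\\
\fm^-\text{ satisfies }C(k,x-1,y)&\iff\fn_x\text{ satisfies }C(k,x-1,y).
\end{align*}
Deleting the last member of a chain shows that $C(k+1,x,y)$ implies $C(k,x-1,y)$. This gives one implication.

For the other, choose the smallest $x$ such that $\fm^-$ satisfies $C(k,x-1,y)$, and take a corresponding chain in $\fn_x$. Its last member starts at $x-1$. Indeed, otherwise $\fn_x$ would satisfy $C(k,x-2,y-1)$, and so would $\fm^-$ by Lemma \ref{lem-chain}, against the choice of $x$. Let $[x-1,b]$ be this last member. Since $\varepsilon_{x-1}(\fn_x)=0$, we have $h_{x-1}(b)\leq0$ in $\fn_x$. So $\fn_x$ contains a segment $[x,b']$ with $b'>b$. Appending it to the chain gives $C(k+1,x,y)$.
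\end{proof}

Proposition \ref{prop-rows} with $j=d$ and Lemma \ref{lem-plus}(i) prove Theorem \ref{thm-hook}(ii).

\subsection{Classification of the fused solutions}

We need the necessity part of the finite-dimensionality criterion of Tarasov and Drinfeld, in the ungraded case; see \cite[Theorem 3.4.1]{Mo2} for $q=1$ and \cite[Section 3]{GM} for $q\neq1$. In our notation, it gives the following. If $M=0$ and a subquotient of $V_\bc$ has a highest vector of highest weight $\lambda$, then for each $l<N$ there is a finite multiset $D_l$ of elements of $\K$ such that
\begin{equation}\label{TD}
\frac{\lambda_l(u)}{\lambda_{l+1}(u)}=\pm\prod_{a\in D_l}\frac{[u-a+1]}{[u-a]} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-hook}(iii)]
The map is well defined by (ii) and Theorem \ref{thm-irr}. It is injective by Theorem \ref{thm-main}(iii) and Lemma \ref{lem-plus}.

For surjectivity, put $V'=\C^{N+n+1|M}$. A composition series of $V'_\bc$ truncates to a filtration of $V_\bc$, and each $U_\fm(V')$ truncates to $U_\fm(V)$, which is irreducible or zero. So it suffices to show that every irreducible subquotient $L$ of $V'_\bc$ is isomorphic to $U_\fm(V')$ for some $\fm$ of size $n$.

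Let $\mu$ be the largest weight of $L$. By Schur--Weyl duality, $\mu$ is a partition of $n$, so $\mu_b=0$ for $b>n$. On the weight space $L_\mu$, the operators $t_{ij}(u)$ with $i>j$ vanish. Then (\ref{comp}), with $i=j\leq k=l$, shows that the $t_{bb}(u)$ commute on $L_\mu$. So $L_\mu$ contains a highest vector. Let $\lambda$ be its highest weight. Tensors of weight $\mu$ involve only $e_1,\dots,e_n$, which are even, so (\ref{R}) gives $\lambda_b=1$ for $b>n$.

Apply (\ref{TD}) to the truncation of $L$ to the first $n+1$ indices. The expansions in the proof of Lemma \ref{lem-gr}, whose signs are here positive, show that the sign in (\ref{TD}) is $+$ and that $|D_l|=\mu_l-\mu_{l+1}$. Let $\fm$ consist of the segments $[a,a+l-1]$ with $a\in D_l$ and $l\leq n$. It has size $n$, and $\lambda$ is given by (\ref{drin}). By Lemma \ref{lem-hw}, $L\cong U_\fm(V')$.
\end{proof}

Theorems \ref{thm-irr}, \ref{thm-main} and \ref{thm-hook} together give the following extension of the main result of \cite{PdA}.

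\begin{corollary}
The restrictions of the operators $R_{\bc,\bd}(u)$ to $W_\bc\otimes W_\bd$, for arbitrary sequences $\bc$ and $\bd$, form a family of solutions of the Yang--Baxter equation on irreducible modules. Every irreducible subquotient of a module $V_\bc$ occurs in this family. The equivalence classes of sequences of length $n$ are in bijection with the $(N|M)$-hook multisegments of size $n$.
\end{corollary}

\section{Idempotent evaluations of the fusion function}\label{sec-idem}

\subsection{Primitive idempotents}

We now prove a converse to the fusion formula. Since $F$ and $\Phi$ depend only on the differences of their variables, we can translate $\bc$ freely.

\begin{theorem}\label{thm-idem}
Let $n\geq2$ and $\bc\in\K^n$. The following are equivalent.
\begin{enumerate}
\item $\Phi^\circ(\bc)$ is proportional to a primitive idempotent of $H_n$.
\item For some, or every, $V$ with $N\geq n$ or $M\geq n$, the space $W_\bc$ is irreducible under $U_q(\gl_{N|M})$.
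\item There are $z\in\K$ and a standard Young tableau $\cT$ such that either $c_k=z+\cc(\cT|k)$ for all $k$, or $c_{n+1-k}=z-\cc(\cT|k)$ for all $k$.
\end{enumerate}
In this case, $\Phi^\circ(\bc)$ is the ordinary consecutive evaluation.
\end{theorem}

Let $H'\subset H_n$ be generated by $\sigma_2,\dots,\sigma_{n-1}$. We identify it with $H_{n-1}$ by shifting the indices. We have $H_n=H'\oplus H'\sigma_1^{-1}H'$. Let $\pi:H_n\to H'$ be the projection, which is a map of $H'$-bimodules. The composition of the successive projections $H_n\to H_{n-1}\to\dots\to\C$ is the coefficient $\tau$ of $1$ in the basis $(\sigma_w^{-1})$. It is a trace, being the standard trace twisted by the automorphism $\sigma_i\mapsto-\sigma_i^{-1}$. The use of such projections to pass to skew diagrams follows Nazarov \cite{Na}.

\begin{lemma}\label{lem-proj}
We have $\pi(\Phi(u_1,\dots,u_n))=\Phi(u_2,\dots,u_n)$. In particular, $\tau(\Phi)=1$.
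\end{lemma}

\begin{proof}
Put $g=\sigma_1\cdots\sigma_{n-1}$. Then $\sigma_{w_n}=g\,\sigma_{w_{n-1}}$, and $g\sigma_ig^{-1}=\sigma_{i+1}$ for $i<n-1$. Moving the factors of $\Psi$ which involve $u_1$ to the left, we get
\[
\Phi(u_1,\dots,u_n)=\sigma_1(u_1-u_2)\cdots\sigma_{n-1}(u_1-u_n)\,g^{-1}\cdot g\,\Phi(u_2,\dots,u_n)\,g^{-1}.
\]
The factor after the dot is $\Phi(u_2,\dots,u_n)$, viewed in $H'$. The factor before it is $1$ plus a linear combination of elements $g'g^{-1}$, where $g'$ is a proper subword of $g$. If $\sigma_k$ is the first omitted letter, then $g'=h\,\sigma_1\cdots\sigma_{k-1}$ with $h\in H'$. So $g'g^{-1}=h\,g^{-1}\sigma_2\cdots\sigma_k$ lies in $H'\sigma_1^{-1}H'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-idem}]
By Schur--Weyl duality, (ii) says that $\Psi^\circ(\bc)$ has rank one on $\bigoplus_\nu S^\nu$. Equivalently, the left ideal $H_n\Psi^\circ(\bc)$ is minimal. So (i) implies (ii).

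\emph{(ii) implies (iii).} We use the affine Hecke algebra in a form valid for all our values of $q$. It is generated by $H_n$ and commuting elements $Y_1,\dots,Y_n$, with $\sigma_iY_j=Y_j\sigma_i$ for $j\neq i,i+1$, and
\begin{equation}\label{aha}
Y_{i+1}\sigma_i=\sigma_iY_i+(q-q^{-1})Y_{i+1}+1 .
\end{equation}
For $q\neq1$, the usual generators are $1+(q-q^{-1})Y_i$. Put $y(u)=q^u[u]$, which is an injective function on $\K$.

Consider the principal series module on $H_n$ defined by $Y_i\cdot1=y(u_{n+1-i})$. The operators $Y_i$ depend holomorphically on $u_1,\dots,u_n$, and their eigenvalues are among the $y(u_j)$. By (\ref{aha}), if a joint eigenvector has eigenvalues $y(a)$ and $y(b)$ for $Y_i$ and $Y_{i+1}$, then applying $\sigma_i(b-a)$ exchanges them. Hence $Y_i\Psi=y(u_i)\Psi$ for all $i$. Taking leading coefficients, we find that $\Psi^\circ(\bc)$ is a joint eigenvector with eigenvalues $y(c_1),\dots,y(c_n)$. So the ideal $H_n\Psi^\circ(\bc)$ is stable under all $Y_i$. By assumption it is isomorphic to some $S^\nu$.

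The element $Y_n$ commutes with $\sigma_1,\dots,\sigma_{n-2}$. By the branching rule, it multiplies $v_\cT$ by a scalar $y(\alpha(\theta))$ which depends only on the corner $\theta$ of $\nu$ containing $n$.

Let $\theta,\theta'$ be two corners with $\alpha(\theta)\neq\alpha(\theta')$. Take $\cT$ with $n$ in $\theta$ and $n-1$ in $\theta'$, and let $\cT'$ be obtained by exchanging these two entries. The plane spanned by $v_\cT$ and $v_{\cT'}$ is stable under $\sigma_{n-1}$ and $Y_n$, hence under $Y_{n-1}$. On this plane $Y_{n-1}$ is diagonal, since it commutes with $Y_n$. The off-diagonal entries of $\sigma_{n-1}$ are non-zero, so (\ref{aha}) gives $Y_{n-1}v_\cT=y(\alpha(\theta'))v_\cT$. It then gives $q^e/[e]$ for the diagonal entry of $\sigma_{n-1}$ at $v_\cT$, where $e=\alpha(\theta)-\alpha(\theta')$. The seminormal form gives the same expression with $e=\cc(\theta)-\cc(\theta')$. As $q^e/[e]$ determines $e\in\K$, we obtain
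\[
\alpha(\theta)-\cc(\theta)=\alpha(\theta')-\cc(\theta').
\]

Thus any two corners have the same value of $\alpha$ or the same value of $\alpha-\cc$. So one of these two functions is constant, say equal to $z$. By (\ref{aha}), the action of $Y_n$ determines that of all the $Y_i$. If $\alpha-\cc=z$, the module is therefore the evaluation module, in which $Y_kv_\cT=y(z+\cc(\cT|k))v_\cT$. If $\alpha=z$, it is the evaluation module for the reversed generators $\sigma_{n-1},\dots,\sigma_1$, in which $Y_{n+1-k}$ acts on the corresponding seminormal basis by $y(z-\cc(\cT|k))$. Comparing with the eigenvalues on $\Psi^\circ(\bc)$ gives (iii).

\emph{(iii) implies (i).} In the first case this is the fusion formula. In the second case, let $\nu$ be the shape of $\cT$. Its rotation by a half-turn is a skew diagram $\Lambda/\mu$, where $\Lambda$ is a rectangle. Up to translation, $\bc$ is the sequence of contents of a standard tableau of shape $\Lambda/\mu$. Add $m=|\mu|$ to its entries and complete it to a standard tableau $\mathcal S$ of shape $\Lambda$.

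Apply $m$ successive projections to the fusion formula for $\mathcal S$. By Lemma \ref{lem-proj}, the ordinary consecutive evaluation of $\Phi$ at $\bc$ exists and is a multiple of $\pi^m(E_{\mathcal S})$. Its trace $\tau$ is $1$, so it is non-zero and equals $\Phi^\circ(\bc)$.

Let $H_n$ act through the last $n-1$ generators of $H_{m+n}$. Then $H_nE_{\mathcal S}\cong H_nv_{\mathcal S}$ is contained in the skew module $S^{\Lambda/\mu}$, which is isomorphic to $S^\nu$ by the Littlewood--Richardson rule. So its non-zero quotient $H_n\Phi^\circ(\bc)$ is simple. Thus $\Phi^\circ(\bc)$ is a matrix of rank one, in a single block of $H_n$, with non-zero trace. It is therefore proportional to a primitive idempotent.
\end{proof}

\subsection{Non-primitive idempotents}

For $S_3$, all the idempotents listed in \cite[Proposition 5.8]{PdA} are primitive. The next proposition gives non-primitive ones for every $n\geq4$. The first of them is $\frac16\Phi(1,-2,2,3)$.

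\begin{proposition}
Let $q=1$, $1\leq k\leq n-2$ and $2k+1\neq n$. Put
\[
z=\frac{k(k+1)}{2k+1-n},\qquad \bc=(1,\dots,k,\,z,\,k+1,\dots,n-1).
\]
Then $\Phi(\bc)/(n-1)!$ is an idempotent of $\C S_n$, and it generates a left ideal isomorphic to $S^{(n)}\oplus S^{(n-1,1)}$.
\end{proposition}

\begin{proof}
We have $z<0$ or $z>n$, so the entries of $\bc$ are distinct and $\Phi(\bc)$ is defined. By the Yang--Baxter relation, $\Psi(\bc)$ can be computed from any reduced expression of $w_n$. Choose one which first moves $z$ past $k+1,\dots,n-1$, then reverses the other $n-1$ entries, and finally moves $z$ past $1,\dots,k$. The middle step gives a multiple of the symmetrizer of a subgroup $S_{n-1}$. So $\Phi(\bc)$ has rank at most one on $S^{(n)}$ and on $S^{(n-1,1)}$, and it vanishes on the other simple modules.

On the trivial module $S^{(n)}$, it acts by
\[
\prod_{i<j}\Bigl(1-\frac1{c_i-c_j}\Bigr)=(n-1)!\,\frac{z(n-z)}{(z-k)(k+1-z)}=(n-1)!\,.
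\]
Its trace in the regular representation is $n!$, by Lemma \ref{lem-proj}. Hence its trace on $S^{(n-1,1)}$ is $\bigl(n!-(n-1)!\bigr)/(n-1)=(n-1)!$. In both blocks, $\Phi(\bc)/(n-1)!$ thus has rank one and trace one.
\end{proof}

\end{document}
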